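\documentclass[12pt,a4paper,oneside]{article}
\usepackage[english]{babel}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}

\title{Blocking the Secants of a Point Set in $PG(2,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ non-collinear points in the real or complex projective plane, and let $R$ be a set, disjoint from $P$, that meets every line joining two points of $P$. Erd\H{o}s and Purdy, and Gr\"unbaum and Motzkin, asked how small $R$ can be. We show that $|R|>n/\sqrt5$; the best published bound is $n/3+1$. In the complex plane no constant larger than $1/2$ is possible. We do not determine the best constant, and in the last section we point out where the method stops.
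\end{abstract}

\section{Introduction and preliminary results}

We work in the complex projective plane $PG(2,\C)$, which contains the real one. A {\em secant} of a finite point-set $X$ is a line with at least two points in $X$.

A {\em blocked configuration} is a pair $(P,R)$ of disjoint finite point-sets, with $P$ not collinear, such that every secant of $P$ meets $R$. We call the points of $P$ {\em blue} and those of $R$ {\em red}, and we always write $n=|P|$ and $m=|R|$. Different secants through a blue point carry different red points, so a blue point is on at most $m$ secants. Joining the blue points of a line to a blue point off that line, we see that {\em no line contains more than $m$ blue points}.

Erd\H{o}s and Purdy \cite{EP}, and independently Gr\"unbaum and Motzkin \cite{Gr}, asked how large $m$ must be in terms of $n$. The theorems of Beck \cite{Be} and of Szemer\'edi and Trotter \cite{ST} give $m\ge cn$ for some $c>0$, and Pinchasi \cite{Pi} proved $m\ge (n-1)/3$ in the real plane. By Langer's inequality \cite{La}, some blue point is on at least $n/3+1$ secants (see \cite{Ha,dZ}). This gives $m\ge n/3+1$, the best published bound that we know. In the complex plane nothing more can be gained by looking at a single blue point, because $n/3+1$ is the exact number of secants through each point of a Fermat configuration. In the real plane, Dirac's conjecture would give $m\ge n/2-O(1)$.

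Sharp results are known in two special real cases. If no three blue points are collinear and $n>4$, then $m\ge n$ \cite{ABKPR}. If the red points are collinear, then $m\ge 2\lfloor n/2\rfloor$ by Ungar's theorem on directions \cite{Un}.

Our main result is that $m>n/\sqrt5=(0.4472\ldots)n$ for every blocked configuration in $PG(2,\C)$. This falls short of a complete solution, since the best complex examples we know have $m=n/2+1$. The proof estimates in two ways the number
$$
f(X)=\sum_{\ell \ \text{secant of}\ X}\big(|\ell\cap X|-1\big)
$$
for $X=P$. A suitable choice of vectors representing the points shows that, when $m$ is small, $f(P)$ is at most slightly larger than $n^2/4$. A polynomial vector field attached to $P$, studied at the red points, then leads to a contradiction.

\bigskip

We end this section with the two known results that the proof needs. The first is a complex form of a theorem of Barthe \cite{Ba} and Forster \cite{Fo}. We include its short proof.

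\begin{theorem}\label{iso}
Let $X$ be a set of $n\ge4$ points of $PG(2,\C)$ with fewer than $2n/3$ on any line. Then there is a Hermitian inner product on $\C^3$ such that, representing the points of $X$ by unit vectors $a$,
$$
\sum_{a\in X}|\langle a,v\rangle|^2=\frac n3\,\|v\|^2\qquad\text{for all } v\in\C^3 .
$$
\end{theorem}

\begin{proof}
Start with unit representatives for the standard inner product. For a positive definite Hermitian matrix $H$ of determinant $1$ put $\Phi(H)=\sum_a\log(a^*Ha)$. Let $e^{s_1}\ge e^{s_2}\ge e^{s_3}$ be the eigenvalues of $H$, with orthonormal eigenvectors $v_1,v_2,v_3$. More than $n/3$ points of $X$ are off the line spanned by $v_2,v_3$, and more than $2n/3$ are different from the point $v_3$. The unitary group is compact, so there is $\varepsilon\in(0,1)$, independent of $H$, such that $a^*Ha\ge\varepsilon e^{s_1}$ for more than $n/3$ points and $a^*Ha\ge\varepsilon e^{s_2}$ for more than $2n/3$ points. Also $a^*Ha\ge e^{s_3}$ for all points. As $s_1+s_2+s_3=0$,
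$$
\Phi(H)\ge n\log\varepsilon+ns_3+\frac{n+1}3(s_1-s_2)+\frac{2n+1}3(s_2-s_3)=n\log\varepsilon+\frac{s_1-s_3}3 .
$$
Hence $\Phi$ attains a minimum. Choose coordinates in which this happens at the identity matrix, and normalize the representatives again. The derivative of $\Phi$ vanishes in every traceless Hermitian direction, so $\sum_a aa^*$ is a scalar matrix, and its trace is $n$.
\end{proof}

For the second result we regard the vectors of $\C^3$ as the linear forms of the ring $\C[x,y,z]$, and use the same letter for a point and for a form representing it. A derivation $\theta$ of this ring has {\em degree} $r$ if $\theta(x),\theta(y),\theta(z)$ are forms of degree $r$. It is {\em trivial} if it is a polynomial multiple of the Euler derivation $\theta_E=x\partial_x+y\partial_y+z\partial_z$. We say that $\theta$ {\em fixes} the point $a$ if $a$ divides $\theta(a)$. Trivial derivations fix every point. Let $r(X)$ be the least degree of a non-trivial derivation fixing all points of $X$.

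Put $N=|X|$ and let $F$ be the product of the forms representing $X$. A derivation fixes all points of $X$ exactly when $F$ divides $\theta(F)$, and after subtracting a trivial derivation we may assume $\theta(F)=0$. So $r(X)$ is the least degree of a relation among the partial derivatives of $F$. In particular $r(X)\le N-1$. The singular points of the curve $F=0$ correspond to the secants $\ell$ of $X$, and its total Tjurina number is
$$
\tau=\sum_\ell\big(|\ell\cap X|-1\big)^2=N(N-1)-f(X).
$$
Du Plessis and Wall \cite[Theorem 3.2]{dPW} proved that a reduced plane curve of degree $N$, with least relation degree $r$, has $\tau\le(N-1)(N-1-r)+r^2$, and that $\binom{2r+2-N}2$ may be subtracted from this bound if $2r\ge N$. In our notation this reads as follows.

\begin{theorem}\label{dpw}
Let $X$ be a non-collinear set of $N$ points and let $r=r(X)$. Then
$$
f(X)\ge N-1+r(N-1-r).
$$
If $2r\ge N$, then $\binom{2r+2-N}{2}$ may be added to the right-hand side.
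\end{theorem}

\section{The inequalities and the main result}

In this section $(P,R)$ is a blocked configuration, and {\bf we assume $m<n/2$}, since otherwise there is nothing to prove. As $m\ge2$, this forces $n\ge5$. For a line $\ell$ put $w_\ell=|\ell\cap P|$, and write $f=f(P)$.

Assign each secant of $P$ to one of its red points. For $b\in R$ define
$$
i_b=\sum w_\ell\qquad\text{and}\qquad e_b=\sum(w_\ell-1),
$$
where both sums run over the secants assigned to $b$. These secants have no blue point in common, and each has $w_\ell\ge2$. Therefore
\begin{equation}\label{basic}
i_b\le n,\qquad i_b\le2e_b,\qquad \sum_{b\in R}e_b=f .
\end{equation}

Second moment computations like the next one are familiar from work on Sylvester--Gallai problems and on Langer's inequality \cite{DSW,BP,KL}. Here we normalize the blue points only, and then test each red point separately.

\begin{lemma}\label{frame}
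For any choice of real numbers $\lambda_b\ge0$, $b\in R$,
$$
\frac{n^2}{12}\le\sum_{b\in R}\Big[\big(\tfrac12-\lambda_b\big)^2i_b+\tfrac23\lambda_b n-\lambda_b^2e_b\Big].
$$
\end{lemma}

\begin{proof}
A line has at most $m<2n/3$ blue points, so Theorem \ref{iso} applies to $P$. Take the resulting inner product and represent all points by unit vectors. For a secant $\ell$, the operator $T_\ell=\sum_{a\in\ell\cap P}aa^*$ acts on the two-dimensional space of $\ell$ with trace $w_\ell$. Call its eigenvalues $w_\ell/2\pm t_\ell$, with $t_\ell\ge0$. Computing the trace of $T_\ell^2$ in two ways gives
$$
\frac{w_\ell^2}2+2t_\ell^2=w_\ell+\sum_{a\ne a'}|\langle a,a'\rangle|^2 ,
$$
where the sum is over the ordered pairs of distinct blue points of $\ell$. Now add over all secants. By Theorem \ref{iso} the last terms add up to $n^2/3-n$, and $\sum w_\ell(w_\ell-1)=n(n-1)$. We obtain
\begin{equation}\label{total}
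\sum_\ell\Big(\frac{w_\ell}4-t_\ell^2\Big)=\frac{n^2}{12}+\frac n4 .
\end{equation}

Fix a red point $b$. From now on all sums over $\ell$ are over the $i_b-e_b$ secants assigned to $b$. Since $b$ lies in the space of each of them,
$$
\frac n3=\sum_{a\in P}|\langle a,b\rangle|^2\ge\sum_\ell b^*T_\ell b\ge\sum_\ell\Big(\frac{w_\ell}2-t_\ell\Big),
$$
that is, $\sum_\ell t_\ell\ge i_b/2-n/3$. Using $t_\ell^2\ge2\lambda_bt_\ell-\lambda_b^2$ we find
$$
\sum_\ell\Big(\frac{w_\ell}4-t_\ell^2\Big)\le\frac{i_b}4-2\lambda_b\Big(\frac{i_b}2-\frac n3\Big)+\lambda_b^2(i_b-e_b).
$$
The right-hand side is the term belonging to $b$ in the statement. Adding over $b$ and comparing with (\ref{total}) proves the lemma.
\end{proof}

We need only two values of $\lambda_b$. For $\lambda_b=0.39$, the inequality $i_b\le n$ shows that the term belonging to $b$ is at most
\begin{equation}\label{first}
0.2721\,n-0.1521\,e_b .
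\end{equation}
For $\lambda_b=1-1/\sqrt2$ we have $2(\frac12-\lambda_b)^2=\lambda_b^2$, and $i_b\le2e_b$ shows that this term is at most
\begin{equation}\label{second}
\frac{2-\sqrt2}{3}\,n<0.1953\,n .
\end{equation}

\bigskip

Now put $r=r(P)$, and choose a non-trivial derivation $\theta$ of degree $r$ fixing all blue points. Since $P$ is not collinear, $r\ge1$. Let $R_0$ be the set of red points fixed by $\theta$, and put
$$
k=|R_0|,\qquad f_0=\sum_{b\in R_0}e_b,\qquad X=P\cup R_0 .
$$
Then $r(X)=r$, because $X$ contains $P$ and $\theta$ fixes all points of $X$.

The next three lemmas are variants of known facts on derivations of line arrangements, found in particular in the work of Abe \cite{A1,A2}. We prove them in the form in which they are used.

\begin{lemma}\label{moved}
If $b\in R\setminus R_0$, then $e_b\le r$.
\end{lemma}

\begin{proof}
Modulo $b$, the polynomial $\theta(b)$ is a non-zero binary form of degree $r$. Let $\ell$ be a secant through $b$, spanned by $b$ and a form $v$. For a blue point $a=v+cb$ of $\ell$ we have
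$$
v\,\theta(b)-b\,\theta(v)=a\,\theta(b)-b\,\theta(a),
$$
and this is divisible by $a$. So the left-hand side is divisible by the product of the $w_\ell$ blue points of $\ell$. Reducing modulo $b$, we see that $v^{w_\ell-1}$ divides $\theta(b)$. Different secants through $b$ give non-proportional forms $v$ modulo $b$, and the claim follows.
\end{proof}

For a point of $X$ we use the following setting. Choose coordinates so that this point is $z$. After subtracting the trivial derivation $(\theta(z)/z)\,\theta_E$, we may assume that $\theta(z)=0$. Let $U$ and $V$ be the binary forms obtained by putting $z=0$ in $\theta(x)$ and $\theta(y)$. Suppose that the line spanned by $z$ and $\alpha x+\beta y$ contains $c$ points of $X$ other than $z$. Each of them has the form $\alpha x+\beta y+\gamma z$ and divides $\alpha\theta(x)+\beta\theta(y)$. Hence
\begin{equation}\label{div}
(\alpha x+\beta y)^c\quad\text{divides}\quad\alpha U+\beta V .
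\end{equation}

\begin{lemma}\label{fixed}
A point of $R_0$ is on at most $r+1$ secants of $X$.
\end{lemma}

\begin{proof}
Let the point be $z$. By (\ref{div}), every secant of $X$ through $z$ gives a linear factor $\alpha x+\beta y$ of $xV-yU$. This form has degree $r+1$, so it is enough to show that it is not zero. Otherwise $U=gx$ and $V=gy$ for some binary form $g$, and then $\theta-g\theta_E=z\theta'$ with $\theta'$ non-trivial of degree $r-1$. Since $z$ is not blue, $\theta'$ fixes all blue points. This contradicts the definition of $r$.
\end{proof}

\begin{lemma}\label{few}
If $r<n-m$, then $k\le2r-n+m$.
\end{lemma}

\begin{proof}
Let $z$ be a blue point. The forms $U$ and $V$ are not both zero, for otherwise $\theta/z$ would be a non-trivial derivation of degree $r-1$ fixing all blue points.

Suppose that $U$ and $V$ are linearly dependent. After a change of $x$ and $y$ we may take $V=0$ and $U\ne0$. By (\ref{div}), the degree $r$ of $U$ is at least the number of points of $X$ off the line spanned by $z$ and $y$. That line has at most $m$ blue points, so $r\ge n-m$, contrary to the hypothesis.

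Hence $U$ and $V$ are independent, and their Jacobian $U_xV_y-U_yV_x$ is a non-zero form of degree $2r-2$. By (\ref{div}), it is divisible by $(\alpha x+\beta y)^{c-1}$ for every secant of $X$ through $z$. Each of these secants contains a red point, since it is a secant of $P$ or passes through a point of $R_0$. So there are at most $m$ of them, while their numbers $c$ add up to $n+k-1$. It follows that $n+k-1-m\le2r-2$.
\end{proof}

The following lemma limits what the fixed red points can contribute to $f$.

\begin{lemma}\label{count}
For $0\le u\le1$ we have
$$
f-r(n-r)\ge(2u-u^2)\big(f_0-k(n-r)\big)-u^2k^2 .
$$
Moreover, if $2r\ge n$ then $f\ge n^2/4+(r-n/2)^2$.
\end{lemma}

\begin{proof}
For $b\in R_0$ let $d_b$ be the number of lines joining $b$ to blue points. Then $d_b\le n-e_b$. A line with $w\ge1$ blue points and $c$ points of $R_0$ contributes $(w-1)+c$ to $f(X)$. So the lines meeting $P$ contribute exactly $f+\sum_{b\in R_0}d_b$.

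A secant of $X$ missing $P$, with $c$ points of $R_0$, contributes
$$
c-1\le(1-u)^2c+u^2c(c-1);
$$
the difference between the two sides is $(uc-1)^2$. Over all these secants, $\sum c(c-1)\le k^2$. By Lemma \ref{fixed} we also have $\sum c\le\Sigma$, where $\Sigma=\sum_{b\in R_0}(r+1-d_b)$. Thus
$$
f(X)\le f+\big(k(r+1)-\Sigma\big)+(1-u)^2\Sigma+u^2k^2 .
$$
On the other hand, Theorem \ref{dpw} and $r\le n-1$ give
$$
f(X)\ge n+k-1+r(n+k-1-r)\ge k(r+1)+r(n-r).
$$
Comparing the two bounds, $f-r(n-r)\ge(2u-u^2)\Sigma-u^2k^2$. The first claim follows, because $\Sigma\ge f_0-k(n-r)$.

If $2r\ge n$, then Theorem \ref{dpw} applied to $P$ gives $f\ge r(n-r)+\frac12(2r-n)^2$, which is the second claim.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{main}
Let $P$ be a set of $n$ non-collinear points in the real or complex projective plane, and let $R$ be a set disjoint from $P$ that meets every secant of $P$. Then $|R|>0.4473\,n$. In particular $|R|>n/\sqrt5$.
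\end{theorem}

\begin{proof}
Put
$$
\mu=\frac mn,\qquad\kappa=\frac kn,\qquad\rho=\frac rn,\qquad\varphi=\frac f{n^2},\qquad\varphi_0=\frac{f_0}{n^2},
$$
and suppose that $\mu\le0.4473$. We use Lemma \ref{frame} twice. Taking the estimate (\ref{first}) at every red point, we get $0.1521\,\varphi\le0.2721\,\mu-\frac1{12}$, so
\begin{equation}\label{A}
\varphi<0.2524 .
\end{equation}
Taking (\ref{first}) on $R_0$ and (\ref{second}) on $R\setminus R_0$, we get $0.1521\,\varphi_0\le0.2721\,\kappa+0.1953(\mu-\kappa)-\frac1{12}$, so
\begin{equation}\label{B}
\varphi_0\le0.505\,\kappa+0.0265 .
\end{equation}
By (\ref{basic}) and Lemma \ref{moved},
\begin{equation}\label{C}
\varphi\le\varphi_0+(\mu-\kappa)\rho .
\end{equation}
Finally, write $D=\varphi-\rho(1-\rho)$ and $Q=\varphi_0-\kappa(1-\rho)$. Then Lemma \ref{count} says that
\begin{equation}\label{D}
D\ge(2u-u^2)Q-u^2\kappa^2\qquad\text{for }0\le u\le1 .
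\end{equation}
Taking $u=0$ shows that $D\ge0$.

We first consider the case $\rho\ge1/2$, and write $\rho=1/2+s$. The second part of Lemma \ref{count} and (\ref{A}) give $s^2\le\varphi-1/4<0.049^2$. Hence
$$
0\le s<0.049\qquad\text{and}\qquad\sqrt D=\sqrt{\varphi-\tfrac14+s^2}<0.049+s .
$$
From (\ref{C}) we obtain
\begin{equation}\label{E}
Q-D\ge\rho(1-\rho-\mu)+2\kappa s\ge\tfrac12(0.0527-s)+2\kappa s>0 .
\end{equation}
In particular $Q>0$, and we may take $u=Q/(Q+\kappa^2)$ in (\ref{D}). This gives $D\ge Q^2/(Q+\kappa^2)$, and therefore
$$
(Q-D)^2\le Q(Q-D)\le D\kappa^2 .
$$
So $Q-D\le\kappa(0.049+s)$. Together with (\ref{E}) this yields
$$
\tfrac12(0.0527-s)\le\kappa\,(0.049-s),
$$
which is impossible, since $\kappa<1/2$ and $s<0.049$.

Next we consider the case $\rho<1/2$. Now $r<n-m$, so Lemma \ref{few} gives
$$
0\le\kappa\le2\rho-0.5527 .
$$
Take $u=1/8$ in (\ref{D}), multiply by $64$ and use (\ref{C}). The result is
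$$
49\varphi_0+64(\mu-\kappa)\rho+15\kappa(1-\rho)+\kappa^2-64\rho(1-\rho)\ge0 .
$$
By (\ref{B}) and $\mu\le0.4473$, it follows that
$$
\kappa^2+(39.745-79\rho)\,\kappa+64\rho^2-35.3728\,\rho+1.2985\ge0 .
$$
As $\rho<1/2$, the left-hand side is increasing in $\kappa$ for $\kappa\ge0$. So we may replace $\kappa$ by $2\rho-0.5527$, and we find
$$
85.5697\,\rho-90\rho^2\ge20.363 .
$$
But the left-hand side is at most $85.5697^2/360<20.34$, a contradiction.
\end{proof}

\section{Looking further}

Theorem \ref{main} holds over every field of characteristic zero. Indeed, the coordinates of a finite configuration generate a subfield that embeds in $\C$.

The inequalities of Section 2 cannot lead much further on their own. For large $n$, all of them are satisfied by the values
$$
m=0.45\,n,\qquad k=0,\qquad r=0.57\,n,\qquad i_b=n,\qquad e_b=0.57\,n .
$$
We have no reason to think that a configuration with these parameters exists, but excluding it needs a new idea. The following standard examples show how much room is left.

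\begin{example}{\bf\small (Blue points on two lines)}
In the complex affine plane take the blue points $(\zeta,0)$ and $(0,\zeta)$, where $\zeta$ runs over the $h$-th roots of unity and $h\ge2$. The origin blocks both axes. Every other secant passes through one of the $h$ points at infinity $(1:-\zeta:0)$. So $n=2h$ and $m=n/2+1$.

Hence the best constant in the complex plane lies between $1/\sqrt5$ and $1/2$. We do not know whether $m\ge n/2$ always holds.
\end{example}

\begin{example}{\bf\small (Blue points form a regular polygon)}
The secants of a regular $n$-gon have $n$ directions, so $n$ red points at infinity block them. If the polygon has an even number of vertices, its centre can be added as a blue point without creating a new direction, and then $m=n-1$.

All real examples that we know have $m\ge n-O(1)$. Our proof makes no use of the order of the real field, and by the previous example any proof of a real bound with a constant above $1/2$ must distinguish the real plane from the complex one.
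\end{example}

\end{document}
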